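# Recovering the Whole Magnetization in Vector Tomography: Uniqueness, Neural Error Bounds and Optimal Noise Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections of a general vector field determine only its solenoidal part. A magnetization also has constant length, and we determine when this fixes the rest. Two tilt series determine a unit field, possibly with Bloch points, among all fields of length at most one exactly when no closed surface is transverse to it. In that case the error of any such neural field is controlled by its training loss and the noise. For nontrapping fields of smoothness $\beta$ and noise level $\sigma$, the optimal mean squared error is of order $\sigma^{4\beta/(2\beta+d)}$. Here $d=6$ for two tilt axes, $d=5$ for three, and $d=4$ for one axis under $SO(2)$ symmetry. The standard Hopfion is stably recoverable, although pairs of smooth Hopfions arbitrarily close to it have identical projections.

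**Index Terms:** vector tomography, neural fields, uniqueness, minimax rates

## I. Introduction

Imaging a three-dimensional magnetic texture requires all three components of the magnetization inside the sample. X-ray magnetic circular dichroism (XMCD) measures line integrals of the component along the beam, usually about two tilt axes [2]. These integrals annihilate gradients [3], so even perfect data leave an infinite-dimensional ambiguity.

Butbaia and Zang [1] replaced the voxel grid of [2] by a neural field. They observed numerically that this is robust to noise and that $SO(2)$-equivariance improves accuracy. Their reconstruction is defined up to a gradient and has no error bound. Other methods use the length of the magnetization. Šilinga et al. [5] penalize its variance, and Setescak et al. [6] impose unit length together with the micromagnetic energy. The evidence in these works is numerical and experimental. We know of no earlier criterion or convergence rate for recovering the gradient part from the length constraint.

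We prove three results for the whole field, with no energy model: a necessary and sufficient condition for uniqueness (Theorem 1), an error bound for trained networks (Theorem 2), and matching upper and lower bounds under noise (Theorem 3). The last quantifies the gain from symmetry seen in [1], and also the gain from a third tilt axis.

The closest mathematical work concerns a different question. Fathi, Figalli and Rifford [7, Thm. 1.6] consider a nowhere vanishing $C^2$ field on a closed three-manifold. They show that its Mañé Lagrangian has only constant weak KAM solutions exactly when its flow is chain recurrent. We observe that the length constraint gives the same Hamilton–Jacobi inequality, and we adapt their Sard-type argument to Lipschitz fields with singularities and a boundary. The weight in Theorem 2 is a source condition in the sense of [8]; see [9] for related convex uniqueness results with stray field data. The difference in stability between two and three axes is known for the linear problem [4]. Estimating test functionals directly from the data follows [10].

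Section II treats the ray transform and uniqueness. Section III treats reconstruction from noisy data. Section IV applies the results to Bloch points and Hopfions.

## II. Vector Tomography and the Length Constraint

Let the known sample $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with connected exterior. Fields are extended by zero outside $\Omega$. Unmarked norms are $L^2$ norms.

**Definition 1.** The tilt series about the axis $e_j$ is
$$\mathcal R_jF(\theta,y)=\int\theta\cdot F(y+t\theta)\,dt,\qquad |\theta|=1,\quad\theta\perp e_j,\quad y\perp\theta .$$
Unless stated otherwise, $\mathcal R=(\mathcal R_1,\mathcal R_2)$.

Put $\omega=\operatorname{curl}F$ and $\rho_j=|e_j\times\xi|$. For $\xi\perp\theta$ we have $\theta=\pm e_j\times\xi/\rho_j$. The slice theorem and polar coordinates in $e_j^\perp$ therefore give
$$\|\mathcal R_jF\|^2=c\int\frac{|\hat\omega_j|^2}{\rho_j^{3}}\,d\xi\le c\int\frac{|\hat F|^2}{\rho_j}\,d\xi .\tag{1}$$
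Also $\|\mathcal R_jF\|\lesssim\|F\|$, by Cauchy–Schwarz along each line.

For a compactly supported test field $\psi$, set $\Psi=\zeta(x_3)\int_{-\infty}^{x_3}\psi_3\,dz$, where $\zeta$ is a fixed cutoff equal to one near $\bar\Omega$. Since $\operatorname{div}\omega=0$, we may subtract $\nabla\Psi$ from $\psi$ and obtain
$$\int\psi\cdot\omega=\sum_{j=1,2}\int(\psi_j-\partial_j\Psi)\,\omega_j .\tag{2}$$
By (1) and (2), $\mathcal RF=0$ forces $\omega=0$. We recover the classical kernel: for bounded $F$, we have $\mathcal RF=0$ exactly when $F=\nabla\phi$ with $\phi$ Lipschitz and zero outside $\Omega$.

Let $m$ be a unit field that is locally Lipschitz on $\Omega\setminus S$. The singular set $S$ is relatively closed and has zero one-dimensional Hausdorff measure. It may, for example, be a finite set of Bloch points.

**Definition 2.** A *barrier* is a smooth closed connected surface in $\Omega\setminus S$ to which $m$ is nowhere tangent.

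**Theorem 1.** *The following are equivalent.*

(a) *$m$ has no barrier.*

(b) *If $|u|\le1$ a.e. and $\mathcal Ru=\mathcal Rm$, then $u=m$.*

(c) *If $|u|=1$ a.e. in $\Omega$ and $\mathcal Ru=\mathcal Rm$, then $u=m$.*

We use Ferry's lemma [7, App. A]: if $E\subset\mathbb R^2$ and $|f(x)-f(y)|\le C|x-y|^2$ on $E$, then $f(E)\subset\mathbb R$ has measure zero.

*Proof.* Let $\mathcal P$ be the set of Lipschitz functions $\phi$ that vanish outside $\Omega$ and satisfy $|m-\nabla\phi|\le1$ a.e. in $\Omega$, that is,
$$|\nabla\phi|^2\le2\,m\cdot\nabla\phi .\tag{3}$$
Then (b) says that $\mathcal P=\{0\}$. The substitution $(m,\phi)\mapsto(-m,-\phi)$ preserves (3).

*(b)⇔(c).* One direction is immediate. For the other we use Perron's method. The set $\mathcal P$ is equi-Lipschitz and closed under maxima, minima and uniform limits. It therefore has a largest element $\phi^+$ and a smallest element $\phi^-$.

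Suppose $p=\nabla\phi^+(x_0)$ exists at $x_0\in\Omega\setminus S$ and $|m(x_0)-p|<1-2\varepsilon$. For small $r$, the function
$$\phi^+(x_0)+p\cdot(x-x_0)+\varepsilon\,(r/4-|x-x_0|)$$
satisfies (3) in $B_r(x_0)$. It lies below $\phi^+$ on the boundary of that ball and above $\phi^+$ at $x_0$. Taking the maximum in the ball contradicts maximality. So $m-\nabla\phi^+$ is a unit field, and by symmetry so is $m-\nabla\phi^-$. Now (c) gives $\phi^\pm=0$, hence $\mathcal P=\{0\}$.

*(b)⇒(a).* A barrier bounds a region, which lies in $\Omega$ because the exterior is connected. Let $\varrho$ be the signed distance to the barrier, positive inside. Nearby, $\pm m\cdot\nabla\varrho\ge c>0$ for a fixed sign. Take a smooth $G$ with $G(0)=0$ and $0\le G'\le2c$, where $G'\not\equiv0$ is supported in a short interval $(0,\varepsilon)$. Then $\pm G(\varrho)$ is a nonzero element of $\mathcal P$.

*(a)⇒(b).* Suppose $\phi\in\mathcal P$ is nonzero. We may assume $M=\max\phi>0$. By (3), $\nabla\phi\cdot v\ge-\frac12|v-m|^2$ a.e., for every vector $v$. Integrating along almost every small translate of a $C^1$ path $\gamma$ in $\Omega\setminus S$, and passing to the limit, gives
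$$\phi(\gamma(t_1))-\phi(\gamma(t_0))\ge-\tfrac12\int_{t_0}^{t_1}|\gamma'-m(\gamma)|^2dt .\tag{4}$$

The set $\phi(S)\cap[M/3,2M/3]$ is compact and null. So there is a closed interval $I\subset(0,M)$ of positive length such that $K=\phi^{-1}(I)$ is compact in $\Omega\setminus S$. Let $X=\chi m$, where $0\le\chi\in C_c^\infty(\Omega\setminus S)$ equals one within distance $3\tau$ of $K$, and $0<\tau<|I|/8$. By (4), $\phi$ is nondecreasing along the flow $\Phi_t$ of $X$. Put
$$A=\{x\in K:\phi(\Phi_{-\tau}x)=\phi(\Phi_\tau x)\},\qquad E=\bigcup_{|t|\le\tau/2}\Phi_t(A).$$

For $x\in E$ and $|y-x|\le\tau$, apply (4) to the two halves of the path
$$\gamma(t)=\Phi_tx+(1-2|t|/\tau)(y-x),\qquad|t|\le\tau/2 .$$
At both endpoints $\phi$ equals $\phi(x)$, so $|\phi(y)-\phi(x)|\le C|y-x|^2$. Since $\phi$ is bounded, this holds for all $x,y\in E$ with a larger $C$. Each of the orbit segments forming $E$ meets a plane $\{x_i=q\}$ with $q$ rational. Ferry's lemma, applied in these countably many planes, shows that $\phi(A)$ is null.

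Choose $c\notin\phi(A)$ with $[c-2\tau,c+2\tau]\subset I$, and let $f=\frac1{2\tau}\int_{-\tau}^\tau\phi\circ\Phi_t\,dt$. Then $f$ is Lipschitz, $|f-\phi|\le\tau$, and a.e.
$$X\cdot\nabla f=Q:=\frac{\phi\circ\Phi_\tau-\phi\circ\Phi_{-\tau}}{2\tau}\ge0 .$$
The continuous function $Q$ is positive on $\{f=c\}\subset K$. Indeed, a zero $x$ would lie in $A$ and give $c=f(x)=\phi(x)\in\phi(A)$.

The mollifications $f_\varepsilon$ satisfy $f_\varepsilon\to f$ and $X\cdot\nabla f_\varepsilon\to Q$ uniformly, because $X$ is uniformly continuous and $\nabla f$ is bounded. For small $\varepsilon$, the set $\{f_\varepsilon=c\}$ is thus a nonempty compact subset of $K$ on which $m\cdot\nabla f_\varepsilon>0$. Each of its components is a barrier. ∎

## III. Neural Reconstruction

We model the measurements as
$$Y=\mathcal Rm+\sigma W,$$
where $W$ is Gaussian white noise on the space of rays. This is the continuum form of the independent pixel noise used in [1].

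### A. An error bound for any trained network

We change the method of [1] in two ways. First, a network $G$ is used through $u=G/\sqrt{1+|G|^2}$ or $u=G/|G|$, so that $|u|\le1$. Second, the residual is low-pass filtered. For each axis, the rays meeting $\Omega$ lie in the interior of the product of a circle and a square, which we regard as a three-torus. The loss is
$$\ell(u)=\|\mathcal Ru-Y\|_{H^{-2}} .$$
It is finite almost surely, since $\mathbb E\|W\|_{H^{-2}}^2\asymp\sum_{k\in\mathbb Z^3}(1+|k|^2)^{-2}<\infty$. No smoothing penalty is used.

**Theorem 2.** *Let $m$ be a unit field, and put $e(u)=\ell(u)+\sigma\|W\|_{H^{-2}}$.*

(i) *If $m$ is as in Theorem 1 and has no barrier, there is a function $\varpi$ with $\varpi(0+)=0$ such that $\|u-m\|\le\varpi(e(u))$ whenever $|u|\le1$.*

(ii) *Suppose $wm=\operatorname{curl}\psi$ in $\Omega$, with $w\ge0$ and $\psi\in C_c^5(\mathbb R^3)$. Then, whenever $|u|\le1$,*
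$$\int_\Omega w\,|u-m|^2\le C_\psi\|\mathcal R(u-m)\|_{H^{-2}}\le C_\psi\,e(u).\tag{5}$$

*Proof.* The triangle inequality gives $\|\mathcal R(u-m)\|_{H^{-2}}\le e(u)$. The constraint gives
$$|u-m|^2\le2\,m\cdot(m-u).\tag{6}$$

For (i), let $|u_n|\le1$ and $\mathcal R(u_n-m)\to0$ in $H^{-2}$. Every weak $L^2$ limit point has length at most one and the same data as $m$, so it equals $m$ by Theorem 1. Then (6) gives strong convergence, which is the assertion.

For (ii), put $F=m-u$. By (6) and (2),
$$\int w|F|^2\le2\int\psi\cdot\operatorname{curl}F=2\sum_{j=1,2}\int f_j\,\omega_j,\qquad f_j=\psi_j-\partial_j\Psi\in C_c^4 .$$
The slice computation behind (1) gives $\int f_j\omega_j=\langle\mathcal R_jF,g_j\rangle$. Here $g_j$ is obtained from the scalar line integrals of $f_j$ by a constant times the multiplier $i\lambda|\lambda|$, where $\lambda$ is the detector frequency transverse to the axis. Those line integrals are $C^4$ with compact support, so $g_j\in H^2$. Cutting $g_j$ off outside the rays that meet $\Omega$ proves (5). ∎

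The theorem holds however $u$ was trained. By universal approximation [11], networks with a smooth nonpolynomial activation reach $\ell(u)\le\sigma\|W\|_{H^{-2}}+\sigma$. If $\inf w>0$, any network trained to this level has $\mathbb E\|u-m\|^2=O(\sigma)$.

The condition in (ii) holds whenever $wm$ extends to a divergence-free $C^5$ field $V$ on $\mathbb R^3$. One takes for $\psi$ a cutoff of $\int_0^1tV(tx)\times x\,dt$.

### B. Optimal rates and the effect of symmetry

Smoothness allows faster rates. Let $B$ be the unit ball, with $\bar B\subset\Omega$. Fix an integer $\beta\ge4$, a unit vector $b$, a number $\kappa>0$, and a smooth function $h$ with bounded gradient. Define
$$\mathcal M=\{m:\mathbb R^3\to S^2\ :\ m=b\text{ outside }B,\ \ m\cdot\nabla h\ge\kappa,\ \ \|m\|_{W^{\beta,\infty}}\le L\}.$$
The sample carries the restriction of $m$ to $\Omega$. We assume that some smooth unit field $m_*$, equal to $b$ outside $B$, satisfies $m_*\cdot\nabla h\ge2\kappa$, and that $L$ is sufficiently large.

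The choice $h=b\cdot x$ gives fields with values in a spherical cap. More generally, every smooth unit field that equals $b$ outside $B$ and has no trapped field line lies in such a class: take for $h$ the time elapsed since the field line crossed $\{b\cdot x=-1\}$.

In the *symmetric* case we take $b=e_3$, require $h$ to be invariant under rotations about $e_3$, and require $m_*$ and all members of $\mathcal M$ to be equivariant.

**Theorem 3.** *As $\sigma\to0$,*
$$\inf_{\hat m}\ \sup_{m\in\mathcal M}\ \mathbb E\|\hat m-m\|_{L^2(B)}^2\asymp\sigma^{4\beta/(2\beta+d)},$$
*where the infimum is over all estimators and $d$ is given by the table.*

| Class | Data | $d$ |
|---|---|---|
| general | $\mathcal R_1,\mathcal R_2$ | 6 |
| general | $\mathcal R_1,\mathcal R_2,\mathcal R_3$ | 5 |
| symmetric | $\mathcal R_1$, or $\mathcal R_1,\mathcal R_2$ | 4 |

The proof occupies the next three subsections. There $\mathcal R$ denotes the data in the relevant row and $N=\sigma^{-2/(2\beta+d)}$, so that $\sigma^2N^d=N^{-2\beta}$. We subtract the known background, so $Y=\mathcal R(m-b)+\sigma W$.

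### C. A loss that follows the field lines

Let $\mathcal V=\{(u+u')/2:u,u'\in\mathcal M\}$. For $v\in\mathcal V$, the function $h$ increases at rate at least $\kappa$ along the flow $\Phi_t$ of $v$. Hence there is $T$, independent of $v$, such that $\Phi_{-T}(2B)$ misses $\bar B$. For $|t|\le T$, the matrices $D\Phi_t$ are uniformly bounded in $W^{3,\infty}$, and their determinants are bounded away from zero. Define
$$\mathcal T_vf(x)=\int_{-T}^0D\Phi_t(x)^{\top}(f\times v)(\Phi_tx)\,dt .$$
Let $\delta$ be a Lipschitz field supported in $\bar B$, viewed as a one-form. Integrating Cartan's formula $\frac d{dt}\Phi_t^*\delta=\Phi_t^*\big(\operatorname{curl}\delta\times v+\nabla(v\cdot\delta)\big)$ gives, on $2B$,
$$\delta=\mathcal T_v\operatorname{curl}\delta+\nabla\int_{-T}^0(v\cdot\delta)\circ\Phi_t\,dt .\tag{7}$$
The length constraint enters here. If $\delta=u-m$ and $v=(u+m)/2$, then $v\cdot\delta=0$ and the last term vanishes.

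Let $P$ be convolution with $k_N=N^3k(N\cdot)$. Here $k\in C_c^\infty(B)$ has integral one and vanishing moments of orders $1,\dots,\beta-1$. Let $\mathcal V_N\subset\mathcal V$ be an $(\eta/N)$-net in the uniform norm, with $\eta$ a small constant. The entropy bound for Hölder balls [12] allows $\log|\mathcal V_N|\lesssim N^{3/\beta}\le N$.

For $u,m\in\mathcal M$ and $\delta=u-m$, choose $v\in\mathcal V_N$ within $\eta/N$ of $(u+m)/2$. Then $|v\cdot\delta|\le\eta|\delta|/N$. After applying $P$, the last term of (7) has $L^2(B)$ norm at most $C\eta\|\delta\|$, which can be absorbed. Since $\|\delta-P\delta\|\lesssim N^{-\beta}$,
$$\|u-m\|\lesssim N^{-\beta}+\max_{v\in\mathcal V_N}\|P\mathcal T_v\operatorname{curl}(u-m)\|_{L^2(B)} .\tag{8}$$

We next estimate the quantities in (8) from the data. A change of variables gives $(P\mathcal T_vf)_i(x)=\int\psi^{x,i}\cdot f$, with
$$\psi^{x,i}(y)=\int_{-T}^0k_N(x-\Phi_{-t}y)\;v(y)\times a_{t,i}(y)\,dt,\tag{9}$$
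where $a_{t,i}(y)=\det D\Phi_{-t}(y)\,D\Phi_t(\Phi_{-t}y)e_i$.

Let $\|\psi\|_*$ be the least constant such that $|\int\psi\cdot\operatorname{curl}F|\le\|\psi\|_*\|\mathcal RF\|$ for all Lipschitz $F$ supported in $\bar B$. In the symmetric case only equivariant $F$ are used. When this constant is finite, the Riesz theorem gives $g_\psi$, linear in $\psi$, with
$$\|g_\psi\|=\|\psi\|_*,\qquad\langle g_\psi,\mathcal RF\rangle=\int\psi\cdot\operatorname{curl}F .$$
Set $Z_{v,i}(x)=\langle g_{\psi^{x,i}},Y\rangle$. Then $Z_v=P\mathcal T_v\operatorname{curl}m+\sigma\Gamma_v$, where $\Gamma_v$ is a centered Gaussian field.

**Lemma 1.** *Uniformly in $v\in\mathcal V$, we have $\mathbb E\|\Gamma_v\|_{L^2(B)}^2\lesssim N^d$ and $\mathbb E\langle\Gamma_v,f\rangle^2\lesssim N^{d-1}\|f\|^2$.*

The lemma is proved in Section III-D. Let $\hat m$ be a measurable minimizer over $\mathcal M$, which is compact in $C^1$, of the loss
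$$\Lambda(u)=\max_{v\in\mathcal V_N}\|P\mathcal T_v\operatorname{curl}u-Z_v\|_{L^2(B)} .$$
Since $\Lambda(\hat m)\le\Lambda(m)$, inequality (8) gives $\|\hat m-m\|\lesssim N^{-\beta}+\sigma\max_v\|\Gamma_v\|$. Gaussian concentration for norms [12], a union bound and Lemma 1 give
$$\mathbb E\max_v\|\Gamma_v\|^2\lesssim N^d+N^{d-1}\log|\mathcal V_N|\lesssim N^d .$$
Thus $\mathbb E\|\hat m-m\|^2\lesssim N^{-2\beta}$, which is the upper bound in Theorem 3. Any neural field within $N^{-\beta}$ of $\hat m$ in $L^2$ has the same rate.

### D. Noise along a field line

*Proof of Lemma 1.* Write $\bar\psi$ for the equivariant average of $\psi$ over rotations about $e_3$. We first show that
$$\|\psi\|_*\lesssim\begin{cases}\|\psi\|_{H^{3/2}}+\|\Psi\|_{H^{5/2}},&d=6,\\ \|\psi\|_{H^{3/2}},&d=5,\\ \|\bar\psi\|_{H^{3/2}},&d=4.\end{cases}\tag{10}$$
The first two lines follow from (1), (2) and Cauchy–Schwarz.

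For the third, note that the norm of a projection of an equivariant field depends only on the polar angle $\vartheta$ of the beam. The series $\mathcal R_1$ weights this angle by $d\vartheta$, which dominates the spherical weight $\sin\vartheta\,d\vartheta$. Averaging (1) over all axes, and using $\xi\cdot\hat\omega=0$, shows that the spherically weighted norm squared is $c'\int|\hat\omega|^2|\xi|^{-3}d\xi$. Finally, $\int\psi\cdot\omega=\int\bar\psi\cdot\omega$. This proves (10).

*The second bound of the lemma.* The variance of $\langle\Gamma_v,f\rangle$ is $\|\psi^f\|_*^2$, where $\psi^f=\sum_i\int_Bf_i(x)\psi^{x,i}dx$. By (9), $\psi^f$ is supported in a fixed ball and $\|\psi^f\|_{H^j}\lesssim N^j\|f\|$ for $j\le3$. The same bounds hold for $\Psi^f$ and $\bar\psi^f$. By (10) and interpolation, the variance is $O(N^5\|f\|^2)$ for $d=6$ and $O(N^3\|f\|^2)$ otherwise.

*The first bound.* We have $\mathbb E\|\Gamma_v\|^2=\sum_i\int_B\|\psi^{x,i}\|_*^2dx$. Fix $x,i$, and write $\psi=\psi^{x,i}$ and $\gamma(t)=\Phi_tx$. Formula (9) gives, for $j\le3$,
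$$|\nabla^j\psi(y)|\lesssim N^{j+3}\int_{-T}^0\mathbf 1\{|y-\gamma(t)|\le C/N\}\,dt .\tag{11}$$
Monotonicity of $h$ gives $|t-s|\lesssim|\gamma(t)-\gamma(s)|$. Therefore
$$\|\psi\|_{H^j}^2\lesssim N^{2j+3}\iint\mathbf 1\{|\gamma(t)-\gamma(s)|\le2C/N\}\,dt\,ds\lesssim N^{2j+2}.\tag{12}$$
Interpolation gives $\|\psi\|^2_{H^{3/2}}\lesssim N^5$, which settles $d=5$.

For $d=4$, average (11) over rotations $g$. The indicator in (12) is replaced by the proportion of $g$ with $|\gamma(t)-g\gamma(s)|\le2C/N$. Since $h$ is invariant, this proportion vanishes unless $|t-s|\lesssim1/N$. It is always $O\big(1/(Nr(\gamma(t)))\big)$, where $r$ is the distance to the axis. Hence
$$\|\bar\psi\|^2_{H^{3/2}}\lesssim N^4\int_{-T}^0\frac{dt}{r(\Phi_tx)} .$$
Its integral over $x\in B$ is $O(N^4)$, because $1/r$ is locally integrable and the Jacobians are bounded.

For $d=6$ it remains to bound $\Psi$. The third component of $v\times a$ involves only $v_1$ and $v_2$. So for $\psi_3$ the integrand of (11) gains the factor $|\gamma_1'(t)|+|\gamma_2'(t)|+1/N$. The term $1/N$ covers both the variation of $v$ across the tube and derivatives falling on $v$.

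In a derivative of $\Psi$ of order at most $j$, the terms in which $\partial_3$ removes the integral have squared norm $O(N^{2j})$, by (12). For the remaining terms, integrate the improved bound in $y_3$ and square. This gives
$$\|\Psi\|_{H^j}^2\lesssim N^{2j}+N^{2j+2}\sum_{l=1,2}\iint\mathbf 1\{|\gamma_l(t)-\gamma_l(s)|\le2C/N\}\,|\gamma_l'(t)||\gamma_l'(s)|\,dt\,ds .$$
Let $n_l(z)$ count the solutions of $\gamma_l(t)=z$ in $[-T,0]$. By the area formula, the double integral equals $\iint_{|z-z'|\le2C/N}n_l(z)n_l(z')\,dz\,dz'$, which is $O(\|n_l\|^2/N)$.

A classical argument bounds $\|n_l\|$. Divide $[-T,0]$ into $J$ equal intervals. If $n_l(z)>3J$, one interval contains four solutions. Since $\gamma_l$ has bounded fourth derivative, $|\gamma_l-z|\lesssim J^{-4}$ on that interval. Thus $|\{n_l>3J\}|\lesssim J^{-3}$. The range of $\gamma_l$ is bounded, so $\|n_l\|^2\lesssim1+\sum_JJ^{-2}\lesssim1$.

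It follows that $\|\Psi\|_{H^j}^2\lesssim N^{2j+1}$ for $j=2,3$. Hence $\|\Psi\|^2_{H^{5/2}}\lesssim N^6$. ∎

### E. The lower bound

Make a uniformly small smooth change of $m_*$ to obtain $m_0$ with $m_0\cdot\nabla h\ge3\kappa/2$ and $m_0=b'$ on a patch $U\subset B$. For $d=5,6$, the patch is a ball and $b'$ is constant with all three components nonzero. For $d=4$, it is a thin solid torus about the axis, and $b'$ has constant cylindrical components with nonzero radial component. We take $L\ge\|m_0\|_{W^{\beta,\infty}}+1$.

Choose orthonormal coordinates $(s,t)$ on $U$, with $s\in\mathbb R^q$ and $b'\cdot\nabla s=0$, and a vector $p$ with $p\cdot b'=1$, as follows.

- For $d=5$: $q=2$, $t=b'\cdot x$, and $p=b'$.
- For $d=6$: $q=1$, $s$ is the coordinate along $e_3\times b'$, $t\in\mathbb R^2$, and $p$ is parallel to $(b_1',b_2',0)$.
- For $d=4$: $q=1$, $(s,t)$ are coordinates in the $(r,x_3)$ half-plane, and $p=b'$. Here $\partial_3s$ is a nonzero constant.

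Take nonzero smooth bumps $\chi_0(s)$ and $\mu(t)$, and put $\chi=\Delta\chi_0$. For a number $\asymp N^q$ of centers $s_k$, the functions
$$\phi_k=\varepsilon N^{-\beta-1}\chi(N(s-s_k))\,\mu(t)$$
have disjoint supports in $U$. Define
$$F_k=-(b'\cdot\nabla\phi_k)\,p,\qquad\delta_k=\nabla\phi_k+F_k .$$
Then $b'\cdot\delta_k=0$, $\mathcal R\delta_k=\mathcal RF_k$, and $\|\delta_k\|^2\asymp N^{-2\beta-q}$. For signs $\tau_k=\pm1$, set
$$m_\tau=\Big(1-\sum_k|\delta_k|^2\Big)^{1/2}m_0+\sum_k\tau_k\delta_k .$$
These fields lie in $\mathcal M$ for a small fixed $\varepsilon$. Flipping one sign changes the mean of the data by $\pm2\mathcal RF_k$. We claim that
$$\|\mathcal RF_k\|^2\lesssim N^{-2\beta-d}=\sigma^2 .\tag{13}$$
Neighboring laws then have bounded Kullback–Leibler divergence. Assouad's lemma [13, Thm. 2.12] bounds the risk below by $c\sum_k\|\delta_k\|^2\asymp N^{-2\beta}$, as required.

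To prove (13), note that $F_k=N^{-\beta-1}\chi(N(s-s_k))\mu_1(t)\,p$ for a fixed bump $\mu_1$. For $d=5,6$ this gives
$$|\hat F_k|\lesssim N^{-\beta-1-q}\,|\hat\chi(\xi_s/N)|\,|\hat\mu_1(\xi_t)| .$$
No tilt axis lies in the $s$-subspace, so $\rho_j\gtrsim|\xi_s|$ in a cone $|\xi_s|\ge C|\xi_t|$. Outside this cone, $\hat\mu_1(\xi_t)$ decays rapidly in $|\xi|$. Recall also that $1/\rho_j$ is locally integrable.

For $d=5$, use the inequality in (1). The cone contributes at most a constant times
$$N^{-2\beta-6}\int_{\mathbb R^2}|\hat\chi(\xi_s/N)|^2|\xi_s|^{-1}d\xi_s\asymp N^{-2\beta-5},$$
and its complement contributes $O(N^{-2\beta-6})$.

For $d=6$, the field $F_k$ is horizontal, so $|\hat\omega_j|\le|\xi_3||\hat F_k|$ for $j=1,2$. Also $|\xi_3|\le|\xi_t|$ and $|\hat\chi(\lambda)|\lesssim\lambda^2$. By the identity in (1), the cone contributes at most a constant times
$$N^{-2\beta-4}\int_{\mathbb R}|\hat\chi(\xi_s/N)|^2|\xi_s|^{-3}d\xi_s\asymp N^{-2\beta-6}.$$
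On the complement, $\xi_3^2/\rho_j^3\le1/\rho_j$, and the contribution is $O(N^{-2\beta-8})$.

For $d=4$, put $H=N^{-\beta-2}(\partial_3s)^{-1}\chi_0'(N(s-s_k))\mu_1(t)\,p$. Then $F_k=\partial_3H+F'$, where $\|H\|^2+\|F'\|^2\lesssim N^{-2\beta-5}$ and $\|\partial_3H\|^2\lesssim N^{-2\beta-3}$. For $j=1,2$ we have $\rho_j\ge|\xi_3|$, so (1) gives
$$\|\mathcal R_jF_k\|^2\lesssim\|H\|\,\|\partial_3H\|+\|F'\|^2\lesssim N^{-2\beta-4}.$$
This proves (13) and completes the proof of Theorem 3. ∎

## IV. Bloch Points and Hopfions

We now apply Theorems 1 and 2 to model textures of the two kinds simulated in [1]. Throughout, $\Omega$ contains the origin.

**Bloch points.** Let $m=A_\alpha x/|x|$, where $A_\alpha$ is the rotation by $\alpha$ about $e_3$. If $\cos\alpha>0$, then $m\cdot x>0$ away from the origin. Small spheres are barriers, so the data do not determine $m$.

If $\cos\alpha<0$, choose an integer $a$ so large that $c=-(2a+2)\cos\alpha-1>5$, and set
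$$V=(x_1^2+x_2^2)^a|x_3|^c\,A_\alpha x .$$
This field is $C^5$. It is divergence free because $2a\cos\alpha+c+\operatorname{tr}A_\alpha=0$. So (5) holds with $w=|x|(x_1^2+x_2^2)^a|x_3|^c$. The set $\{w\le t\}\cap\Omega$ has volume $O(t^\nu)$ for some $\nu>0$. Hence $\|u-m\|^2\lesssim e(u)/t+t^\nu$, and optimizing in $t$ gives
$$\|u-m\|^2\lesssim e(u)^{\nu/(1+\nu)} .$$
This covers Döring's Bloch point, for which $\cos\alpha=-11/29$ [14].

**The Hopfion.** Use spherical coordinates $(r,\vartheta,\varphi)$, and let the ball $\{r\le r_0\}$ lie in $\Omega$. Let $f(r)$ be smooth, affine near $0$, strictly decreasing from $\pi$ to $0$ on $[0,r_0]$, and zero beyond. The standard Hopfion rotates $e_3$ about $x/|x|$ by the angle $2f$:
$$m=\cos\vartheta\,e_r-\sin\vartheta\,(\cos2f\,e_\vartheta+\sin2f\,e_\varphi).$$
Its divergence is $4r^{-1}\sin^2\!f\,\cos\vartheta$. Therefore $wm$ is divergence free for the smooth positive weight
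$$w(r)=\exp\Big(-4\int_0^r\frac{\sin^2f(s)}s\,ds\Big).$$
By Theorem 2, two tilt series determine this Hopfion completely, and $\|u-m\|\lesssim\|\mathcal R(u-m)\|_{H^{-2}}^{1/2}$ whenever $|u|\le1$.

The exponent $1/2$ cannot be improved, even for smooth equivariant unit fields $u$. Since $(r^2w)'=2rw\cos2f$, the function $I=r^2w\sin^2\vartheta$ satisfies $m\cdot\nabla I=0$. It has a strict local maximum on the equatorial circle where $2f=3\pi/2$. Let $\phi\not\equiv0$ be a smooth function of $I$ supported in a thin torus around that circle, and put
$$m_\pm=\sqrt{1-\varepsilon^2|\nabla\phi|^2}\;m\pm\varepsilon\nabla\phi .$$
For small $\varepsilon$ these are smooth equivariant unit fields with the same Hopf invariant as $m$. They satisfy $\|m_\pm-m\|\asymp\varepsilon$, while $\|\mathcal R(m_\pm-m)\|=O(\varepsilon^2)$.

Moreover, $m_+-m_-=2\varepsilon\nabla\phi$, so $m_+$ and $m_-$ have identical projections in every direction. No method based on projections, smoothness, unit length and symmetry alone can tell them apart. In particular, some restriction on trapped field lines is needed for a uniform rate such as that of Theorem 3.

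## V. Conclusion

Constant length removes the gradient ambiguity of magnetic vector tomography exactly when the texture has no barrier. A filtered training loss then controls the error of a bounded neural field. For smooth nontrapping textures we found the optimal noise rates, and both a third tilt axis and rotational symmetry improve the exponent.

The results assume a known sample shape, known saturation magnetization and complete tilt series. They do not address a missing wedge or the cost of training. The second unit field supplied by Theorem 1 may be discontinuous, and an exact uniqueness criterion among continuous unit fields is not obtained here.
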